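\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ti}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\newcommand{\cF}{\mathcal F}
\newcommand{\gen}{\operatorname{gen}}

\begin{document}

\title[Schr\"odinger equation with Darboux potential]{The non-stationary Schr\"odinger equation with Darboux potential: reduction to the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the non-stationary Schr\"odinger equation with Darboux potential, or quantum Painlev\'e VI equation, for all integer couplings and every Planck constant $\hbar\neq0$. The general solution is an explicit integral transform of solutions to the free heat equation or, for rational $\hbar$, a limit of such transforms. The result extends to a larger lattice of couplings and proves the integrability conjectured by Fateev, Litvinov, Neveu and Onofri. We also extend Rosengren's theta function solutions to all characteristics that are not half-integral.
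\end{abstract}

\maketitle

\section{Introduction}

In \cite{r2}, Rosengren showed that polynomials related to the supersymmetric eight-vertex model solve a Schr\"odinger equation with elliptic potential. They account for a finite-dimensional space of solutions, and exist only when the Planck constant is a positive integer. In this paper we find all solutions, for all non-zero values of the Planck constant.

The equation in question is
\begin{equation}\label{se}
4\pi\ti\hbar\,\psi_\tau=\psi_{xx}-\sum_{j=0}^3k_j(k_j+1)\,\wp(x-\gamma_j|1,\tau)\,\psi,
\end{equation}
where $\gamma_j$ are the half-periods. We write $|\bk|=\sum_jk_j$. The main result of \cite{r2}, Theorem 3.1 there, concerns $\hbar=m\in\Z_{>0}$ and $\bk\in\Z^4$ with $m+|\bk|$ even. It says that the top exterior power of a certain $m$-dimensional space of theta functions satisfies the $m$-particle version of \eqref{se}.

Our main result, Theorem \ref{main}, allows any $\hbar\neq0$ and any $\bk$ in
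\begin{equation}\label{lat}
\mathcal K=\{\bl+\hbar\bn;\ \bl,\bn\in\Z^4,\ |\bn|\text{ even}\}.
\end{equation}
It gives integral transforms, with explicit products of theta functions as kernels, that map solutions of
\begin{equation}\label{he}
4\pi\ti\hbar\,\phi_\tau=\phi_{xx}
\end{equation}
to solutions of \eqref{se}. If $\hbar\notin\mathbb Q$, every solution of \eqref{se} is a finite sum of such integrals. If $\hbar\in\mathbb Q$, the same holds after a limit in $\hbar$.

That the general solution of \eqref{se} should be an integral transform of that of \eqref{he} was conjectured for $\bk\in\Z^4+2\hbar\Z^4$ by Fateev, Litvinov, Neveu and Onofri \cite[\S3]{fl}, in whose notation $\hbar=-1/b^2$. They gave formulas when only one coupling is non-zero, and reported further special cases. For one integer coupling, such integrals go back to Etingof and Kirillov \cite{ek} and Felder and Varchenko \cite{fv}. Atai and Langmann \cite{al} constructed formal series solutions for generic couplings, and integrals for some one-parameter families. For $\hbar=1$, solutions also come from the linear problem for Painlev\'e VI \cite{su}. As far as we know, the conjecture has remained open even for integer couplings.

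Our method is to embed \eqref{se} in a $2\times2$ system with one more variable $y$, on which an Euler transform in $y$ changes a single coupling. The system quantizes Zotov's Lax pair for Painlev\'e VI \cite{zo}. Its first-order part is an elliptic Dunkl operator \cite{bfv,ch}, with a derivative in the spectral variable added. Euler transforms are known symmetries of the linear problem for Painlev\'e VI \cite{ks} and of \eqref{se} itself \cite{lt,na}, and the scalar part of our kernel has the form of a kernel of Langmann and Takemura \cite{lt}. Closest to our approach is the work of Nagoya and Yamada \cite{ny}, who apply Euler transforms in both variables to a scalar two-variable system. Our completeness proof is modelled on the invertibility of Katz's middle convolution \cite{ka}.

The authors of \cite{fl} also predicted how many integrations are likely to be needed. We do not prove this in full. In Theorem \ref{count} we reach their number for a three-parameter family of couplings. If Gauss hypergeometric kernels are admitted, we reach it for all integer couplings and in further cases.

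Finally, in Theorem \ref{tht} we return to $\hbar=m$ and extend \cite[Thm.\ 3.1]{r2} from one characteristic to a two-parameter family. Along the way we get a short proof of the dimension formula \cite[Thm.\ 2.4]{r1} on which that theorem rests.

\section{Preliminaries}

Let $\Lambda=\Z+\tau\Z$, $X=\C\setminus\frac12\Lambda$, $D=4\pi\ti\,\partial/\partial\tau$ and
$$\gamma_0=0,\qquad\gamma_1=\frac\tau2,\qquad\gamma_2=\frac{\tau+1}2,\qquad\gamma_3=\frac12.$$
Indices are added so that $\gamma_{i+j}\equiv\gamma_i+\gamma_j$ modulo $\Lambda$. We put $\chi_{ij}=1$ if $i=0$, $j=0$ or $i=j$, and $\chi_{ij}=-1$ otherwise. For $\bg\in\C^4$, let
$$\tilde g_i=\frac12\sum_{j=0}^3\chi_{ij}g_j,\qquad(\chi_i\bg)_j=\chi_{ij}g_j.$$
The map $\bg\mapsto\tilde\bg$ is an involution.

We denote by $\theta_0,\theta_1,\theta_2,\theta_3$ the Jacobi functions $\vartheta_1,\vartheta_4,\vartheta_3,\vartheta_2$ of \cite{ww}, taken at $\pi x$ and divided by Dedekind's $\eta(\tau)$. Thus $\theta_j(\gamma_j)=0$ and $\theta_1(0)\theta_2(0)\theta_3(0)=2$. Let $\rho_j=\theta_j'/\theta_j$ and $\wp_j(x)=\wp(x-\gamma_j)$. Then
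\begin{equation}\label{rho}
\rho_j'=c-\wp_j,\qquad D\log\theta_j=\rho_j^2-\wp_j,
\end{equation}
where $c$ depends only on $\tau$. The second identity is the heat equation for the Jacobi functions. In particular, $D\log\theta_0$ is regular at $0$, with value $2c$.

The functions
$$\sigma_j(x,s)=\frac{\theta_0'(0)\,\theta_j(x+s)}{\theta_j(x)\,\theta_0(s)}$$
satisfy $\sigma_j(-x,-s)=-\sigma_j(x,s)$, $\sigma_0(x,s)=\sigma_0(s,x)$ and the standard identities (see e.g.\ \cite{zo})
\begin{gather}
D\sigma_j=2\,\partial_x\partial_s\sigma_j,\qquad\sigma_j(x,s)\sigma_j(x,-s)=\wp_j(x)-\wp(s),\label{mh}\\
\sigma_j(x,s)=\frac1s+\rho_j(x)+\frac s2\,D\log\theta_j(x)+O(s^2).\label{ex}
\end{gather}
If $\gamma=(p+q\tau)/2\equiv\gamma_i$, with $p,q\in\Z$, then
\begin{gather}
\theta_j(x+\gamma)=\mathrm{const}\cdot e^{-\pi\ti q(x+q\tau/4)}\theta_{i+j}(x),\label{ts}\\
\sigma_j(x+\gamma,s)=e^{-\pi\ti qs}\sigma_{i+j}(x,s),\qquad\sigma_j(x,s+2\gamma)=\chi_{ij}e^{-2\pi\ti qx}\sigma_j(x,s).\label{ss}
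\end{gather}

We will write
\begin{gather*}
v_\bg(x,u)=\sum_jg_j\sigma_j(x,2u),\\
U_\bg(x)=\sum_jg_j^2\wp_j(x),\qquad W_\bg(u)=\sum_j\tilde g_j\log\theta_j(u).
\end{gather*}
Comparing multipliers and residues in $u$, by \eqref{ss}, gives
\begin{equation}\label{vd}
v_\bg(x,u)=v_{\tilde\bg}(u,x).
\end{equation}
Hence, by \eqref{ex},
\begin{equation}\label{ve}
v_\bg(x,u)=\frac{g_0}x+\partial_uW_\bg(u)+x\,DW_\bg(u)+O(x^2).
\end{equation}
We also need
\begin{equation}\label{vv}
v_\bg(x,u)\,v_\bg(x,-u)=U_\bg(x)-U_{\tilde\bg}(u).
\end{equation}
Both sides are even and elliptic in $x$, with the same principal parts, and by \eqref{vd} the same is true in $u$. Their difference is thus a quadratic form in $\bg$ independent of $x$ and $u$. Shifting $u$ by $\gamma_i$ shows that the form is invariant under each $\chi_i$, so it is diagonal. It vanishes at the unit vectors by \eqref{mh} and $4\wp(2u)=\sum_j\wp_j(u)$.

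By a \emph{solution} we always mean a local holomorphic solution. In the variable $\tau$, all functions are germs at a fixed point $\tau_0$.

\section{Integral solutions}

\subsection{The general solution}

A \emph{step} $\bg\to\bg'$ replaces one coordinate $g_j$ by $g_j'=\ep-g_j$, where $\ep=\pm1$. To each step we attach the kernel
\begin{equation}\label{G}
G(x;y,u)=w(y,u)\begin{pmatrix}\sigma_j(x,u-y)&\ep\sigma_j(x,-u-y)\\-\ep\sigma_j(x,u+y)&-\sigma_j(x,y-u)\end{pmatrix},
\end{equation}
where
$$w(y,u)=\big(\theta_0(u+y)\theta_0(u-y)\big)^{\lambda}\prod_{i=0}^3\left(\frac{\theta_i(y)^{\tilde g_i'}}{\theta_i(u)^{\tilde g_i}}\right)^{\ep\chi_{ij}/\hbar},\qquad\lambda=\frac{\ep(g_j-g_j')}{2\hbar}.$$
It acts on multivalued functions with values in $\C^2$ by
$$(IF)(x,y)=\int G(x;y,u)F(x,u)\,du.$$
The integral is over a \emph{twisted cycle}. This means a finite sum of integrals over compact paths avoiding $\frac12\Lambda$ and $\pm y+\Lambda$. Each path carries its own function $F$ and branch of $w$, and at each endpoint the incoming germs $wF$ have the same sum as the outgoing ones. The simplest example is a loop on which $wF$ is single-valued.

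Let
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F^\vee(x,y)=JF(y,x).$$
The \emph{dual} transform attached to a step is $I^\vee F=(IF^\vee)^\vee$, where $I$ is formed with $1/\hbar$ in place of $\hbar$.

Now let $\bk=\bl+\hbar\bn\in\mathcal K$. Since \eqref{se} is invariant under $k_j\mapsto-1-k_j$, we may assume that all $l_j\geq0$. Put $n_j^\ast=(-1)^{l_j}n_j$ and $\bh=\widetilde{\bn^\ast}\in\Z^4$. Steps are involutions, and the step with $\ep=\operatorname{sgn}l$ lowers the absolute value of an integer $l\neq0$ by one. We can therefore choose $N^\vee=\sum_j|h_j|$ steps from $0$ to $\bh$, with dual transforms $I_1^\vee,\dots,I^\vee_{N^\vee}$. Similarly, we choose $N=|\bl|$ steps from $\hbar\bn^\ast$ to $\bk$, with transforms $I_1,\dots,I_N$. The last of these has $\ep=1$.

\begin{theorem}\label{main}
In this notation, consider the functions
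\begin{equation}\label{sol}
\psi(x)=\operatorname{C.T.}\ \theta_0(y)^{-|\bk|/2\hbar}\,(1,\,-1)\,I_N\dotsm I_1\,I^\vee_{N^\vee}\dotsm I_1^\vee\begin{pmatrix}\phi_+(x-y/\hbar)\\\phi_-(x+y/\hbar)\end{pmatrix}.
\end{equation}
Here $\phi_\pm$ solve \eqref{he}, the cycle of $I_N$ is independent of $y$ for small $y$, and $\operatorname{C.T.}$ is the constant term of the Laurent series at $y=0$.
\begin{itemize}
\item[(a)] For every $\hbar\neq0$, the functions \eqref{sol} solve \eqref{se}.
\item[(b)] If $\hbar\in\C\setminus\mathbb Q$, every solution of \eqref{se} has the form \eqref{sol}.
\item[(c)] If $\hbar_0\in\mathbb Q\setminus\{0\}$, every solution for $\hbar=\hbar_0$ is the limit of \eqref{sol} as $\hbar\to\hbar_0$. In this limit $\bl$, $\bn$ and the paths are fixed, and the functions $\phi_\pm$ are meromorphic in $\hbar$.
\end{itemize}
\end{theorem}

By our convention on cycles, \eqref{sol} is a finite sum of multiple integrals, each with its own $\phi_\pm$. The constant term may be taken under the integral sign; for $N\geq1$ this amounts to putting $y=0$.

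For $\bk\in\Z_{\geq0}^4$ there are no dual transforms, and \eqref{sol} is a $|\bk|$-fold integral. For instance, $\bk=(1,0,0,0)$ gives
$$\psi(x)=\int\theta_0(u)^{-1/\hbar}\sigma_0(x,u)\,\phi(x-u/\hbar)\,du,$$
which is \cite[Eq.\ (3.6)]{fl}, and $\bk=(1,0,0,1)$ gives
\begin{multline*}
\psi(x)=\iint\left(\frac{\theta_3(0)\,\theta_1(t)\,\theta_2(t)}{\theta_0(t)\sqrt{\theta_0(u+t)\theta_0(u-t)}}\right)^{1/\hbar}\\
\times\big(\sigma_3(x,t)\sigma_0(x,u-t)-\sigma_3(x,-t)\sigma_0(x,u+t)\big)\,\phi(x-u/\hbar)\,du\,dt.
\end{multline*}

\subsection{An auxiliary system}

For $\bg\in\C^4$, put $U=U_\bg(x)$ and
\begin{gather*}
V=\begin{pmatrix}0&v_\bg(x,-y)\\v_\bg(x,y)&0\end{pmatrix},\\
L=\partial_x+\hbar J\partial_y-V,\qquad M=\hbar D-\partial_x^2+V_x+U.
\end{gather*}
We write $\cF_\bg$ for the solutions of $LF=MF=0$. Note that $\cF_0$ consists precisely of the vectors on the far right of \eqref{sol}.

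For $\gamma=(p+q\tau)/2\equiv\gamma_i$, define
\begin{align*}
(T_\gamma F)(x,y)&=e^{\pi\ti q(y+q\tau/4)/\hbar}\,e^{-\pi\ti qxJ}F(x,y+\gamma),\\
(\iota F)(x,y)&=SF(x,-y).
\end{align*}
One checks directly that $T_\gamma T_{\gamma'}$ is a constant multiple of $T_{\gamma+\gamma'}$ and that
\begin{equation}\label{hei}
T_\gamma\iota=\iota T_{-\gamma},\qquad T_1T_\tau=e^{2\pi\ti/\hbar}\,T_\tau T_1.
\end{equation}

\begin{lemma}\label{sym}
The operators $JL$ and $M$ commute. The maps $\iota$, $J$ and $T_\gamma$ take $\cF_\bg$ onto $\cF_\bg$, $\cF_{-\bg}$ and $\cF_{\chi_i\bg}$, respectively. The map $F\mapsto F^\vee$ takes $\cF_\bg$ onto the solutions of the system with parameters $(1/\hbar,\tilde\bg/\hbar)$.
\end{lemma}

\begin{proof}
Write $JL=\hbar\partial_y+Z$, where $Z=J(\partial_x-V)$. By \eqref{vv},
$$Z^2=\partial_x^2-V_x-U+U_{\tilde\bg}(y),\qquad M=\hbar D-Z^2+U_{\tilde\bg}(y).$$
Hence $[JL,M]=\hbar(V_{xy}+J\,DV)$, which vanishes by \eqref{mh}.

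The claims for $\iota$ and $J$ are immediate. If $L^\ast$ and $M^\ast$ belong to $\chi_i\bg$, then \eqref{ss} and the chain rule give
$$L^\ast T_\gamma=T_\gamma L,\qquad M^\ast T_\gamma=T_\gamma(M+2\pi\ti qJL).$$
Finally, $LF=0$ reads $(\partial_y+\hbar^{-1}J\partial_x-\hbar^{-1}JV)F=0$. It implies $\hbar^2F_{yy}=Z^2F+\hbar JV_yF$, and hence
$$\hbar^{-2}MF=\big(\hbar^{-1}D-\partial_y^2+\hbar^{-1}JV_y+U_{\tilde\bg/\hbar}(y)\big)F.$$
By \eqref{vd}, $\hbar^{-1}JV$ is the matrix $V$ for the parameter $-\tilde\bg/\hbar$, with $x$ and $y$ interchanged. The factor $J$ in $F^\vee$ removes the sign.
\end{proof}

We recover \eqref{se} at the singular point $y=0$. Put $\alpha=\tilde g_0/\hbar=|\bg|/2\hbar$. We say that $F$ has \emph{type} $\ep=\pm1$ if
$$F=\theta_0(y)^{\ep\alpha}f(x,y),\qquad f(x,-y)=-\ep Sf(x,y),$$
with $f$ holomorphic at $y=0$. Then $f(x,0)=\psi(x)\,(1,-\ep)^{\mathsf T}$, and we call $\psi$ the \emph{leading coefficient}.

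\begin{lemma}\label{loc}
\emph{(a)} Solutions of \eqref{se} and elements of $\cF_\bg$ continue analytically along all paths in $X$, in each of $x$ and $y$. Solutions of \eqref{he} are entire in $x$. Equation \eqref{se} has a unique solution with given germs $\psi(x_0,\cdot)$ and $\psi_x(x_0,\cdot)$, and it is holomorphic in $\hbar$ and $\bk$.

\emph{(b)} The leading coefficient of an element of $\cF_\bg$ of type $\ep$ solves \eqref{se} with $\bk=\ep\bg$.

\emph{(c)} If $\alpha\notin\frac12+\Z$, each solution of that equation is the leading coefficient of a unique element of $\cF_\bg$ of type $\ep$. Moreover, near $y=0$ each element of $\cF_\bg$ is uniquely a sum of elements of the two types.
\end{lemma}

\begin{proof}
For $F\in\cF_\bg$, the vector $Y=(F,F_x)$ satisfies
\begin{equation}\label{ode}
Y_x=\begin{pmatrix}0&1\\\hbar D+V_x+U&0\end{pmatrix}Y,\qquad
Y_y=\frac1\hbar\begin{pmatrix}JV&-J\\-J(\hbar D+U)&JV\end{pmatrix}Y.
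\end{equation}
Equations \eqref{se} and \eqref{he} give systems of the same shape. Since $D$ occurs only in the lower left block, each term in a product of $r$ such matrices contains at most $(r+1)/2$ derivatives. Consider the product as an operator from bounded holomorphic functions on a disc around $\tau_0$ to those on a smaller disc. By Cauchy's estimates, its norm is at most $K^rr^{r/2}$ for some $K$. The Picard series along a path of length $\ell$ is then dominated by $\sum_r(K\ell)^rr^{r/2}/r!<\infty$. This proves (a).

By \eqref{rho} and \eqref{ex}, $V_x$ is regular at $y=0$, with value $\sum_jg_j(c-\wp_j)S$. Since $D\log\theta_0$ has the value $2c$ there, $M$ preserves type $\ep$ and acts on the leading coefficient by
$$\hbar D-\partial_x^2+\sum_jg_j(g_j+\ep)\wp_j.$$
This proves (b).

For (c), let $S$ act on both halves of $Y$. The second system in \eqref{ode} has the form $Y_y=(R/y+\sum_{l\geq0}E_ly^l)Y$, where $R=-\alpha S$ and $SE_lS=(-1)^{l+1}E_l$. A series $P=1+\sum_{n\geq1}P_ny^n$ and its inverse $Q$ transform it to $Y_y=RY/y$ provided that
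$$nP_n-[R,P_n]=\sum_{l<n}E_lP_{n-1-l},\qquad nQ_n-[R,Q_n]=-\sum_{l<n}Q_{n-1-l}E_l.$$
We impose $SP_nS=(-1)^nP_n$. The map $n-[R,\cdot\,]$ then has the eigenvalue $n$ for even $n$, and $n\pm2\alpha\neq0$ for odd $n$, so the recursions can be solved. They express $P_n$ and $Q_n$ as sums over the $2^{n-1}$ compositions of $n$. A term with $r$ parts has norm at most $C^nK^rr^{r/2}/r!$, where only $K$ depends on the two discs. Thus $P$ and $Q$ converge as operators on germs for $|y|<1/(2C)$, and every solution is $Y=Py^RY_0$, with $Y_0$ independent of $y$.

Splitting $Y_0$ into eigenvectors of $S$ writes $F$ as a sum of functions of the two types. The \emph{half-turn} $F\mapsto SF(x,e^{\pi\ti}y)$ preserves $\cF_\bg$ and multiplies type $\ep$ by $-\ep e^{\pi\ti\ep\alpha}$. These two eigenvalues are distinct, so the summands are unique and belong to $\cF_\bg$.

It remains to prescribe the leading coefficient $\psi$. For a formal series of type $\ep$, the equation $LF=0$ is a recursion in which the $n$th coefficient is multiplied by $n$ for even $n$ and by $n+2\ep\alpha$ for odd $n$. It has a unique solution for each $\psi$. By Lemma \ref{sym}, $MF$ solves the same recursion. If $\psi$ solves \eqref{se}, the leading coefficient of $MF$ vanishes, so $MF=0$. Then $(F,F_x)$ solves \eqref{ode} formally. Hence it equals some $Py^RY_0$, and converges.
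\end{proof}

\subsection{The kernel identity}

\begin{proposition}\label{ker}
For any step $\bg\to\bg'$, the transform $I$ maps $\cF_\bg$ into $\cF_{\bg'}$.
\end{proposition}

\begin{proof}
Let $L'$, $M'$, $V'$, $U'$ be formed with $\bg'$ and $(x,y)$, and $V$, $U$ with $\bg$ and $(x,u)$. For $F(x,u)\in\cF_\bg$, we use $F_x=VF-\hbar JF_u$ and $MF=0$ to write
\begin{align*}
L'(GF)&=AF-\hbar\,\partial_u(GJF),\\
M'(GF)&=(B-A_x)F+2\hbar\,\partial_u(G_xJF),
\end{align*}
where
\begin{align*}
A&=G_x+\hbar JG_y+\hbar G_uJ+GV-V'G,\\
B&=\hbar DG+\hbar JG_{xy}-\hbar G_{xu}J-G_xV-V'G_x+(U'-U)G.
\end{align*}
The $u$-derivatives integrate to zero over a twisted cycle, so it suffices to prove that $A=B=0$.

Up to the branch of $w$, we have $G(x;y,-u)=\ep GS$ and $G(x;-y,u)=-\ep SG$, and $A$ and $B$ inherit these symmetries. Hence we need only consider the upper left entries. In $B_{11}$, the term with $D\sigma_j$ cancels by \eqref{mh}. In what remains, the shift $x\mapsto x+\gamma_j$ replaces $\sigma_j$ by $\sigma_0$ and $g_i$ by $g_{i+j}$, up to a common factor. Since this changes $\tilde g_i$ to $\chi_{ij}\tilde g_i$, we may assume that $j=0$.

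Put $\sigma(s)=\sigma_0(x,s)$, $\delta=(g_0-g_0')/2$, $W=W_\bg(u)$, $W'=W_{\bg'}(y)$ and
$$\Omega=\ep\hbar\log w=\delta\log\big(\theta_0(u+y)\theta_0(u-y)\big)-W+W'.$$
Then
\begin{align*}
\ep A_{11}/w&=\ep\sigma_x(u-y)+(\Omega_y+\Omega_u)\,\sigma(u-y)\\
&\quad+\sigma(-u-y)\,v_\bg(x,u)+\sigma(u+y)\,v_{\bg'}(x,-y),\\
\ep B_{11}/w&=\big(D\Omega-2\delta\wp(x)\big)\sigma(u-y)+(\Omega_y-\Omega_u)\,\sigma_x(u-y)\\
&\quad-\sigma_x(-u-y)\,v_\bg(x,u)+\sigma_x(u+y)\,v_{\bg'}(x,-y).
\end{align*}
Both functions have period $1$ in $x$ and multiplier $e^{-2\pi\ti(u-y)}$ under $x\mapsto x+\tau$. For generic $u-y$, such a function vanishes if it has no poles.

At $x=\gamma_i$, $i\neq0$, only the last two terms of each function have poles. By \eqref{ss}, their residues cancel, since $g_i=g_i'$, $\sigma_i(0,s)$ is odd in $s$ and $\partial_x\sigma_i(0,s)$ is even. At $x=0$ we use \eqref{ex} and \eqref{ve}. The coefficients of $x^{-2}$ and $x^{-1}$ in the first function are
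$$-\ep+g_0+g_0',\qquad\Omega_y+\Omega_u-2\delta\rho_0(u+y)+W_u-W'_y.$$
The coefficients of $x^{-3}$, $x^{-2}$ and $x^{-1}$ in the second are
\begin{gather*}
-2\delta+g_0-g_0',\qquad\Omega_u-\Omega_y-2\delta\rho_0(u-y)+W_u+W'_y,\\
D\Omega-\delta D\log\big(\theta_0(u+y)\theta_0(u-y)\big)+DW-DW'.
\end{gather*}
All five vanish.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{onto}
Let $\hbar\notin\mathbb Q$, and let $\bg\to\bg'$ be a step with $\bg\in\mathcal K$. Then every element of $\cF_{\bg'}$ is a transform $IF$ of elements of $\cF_\bg$, over some twisted cycle.
\end{proposition}

\begin{proof}
The set $\mathcal K$ is preserved by steps and sign changes. For $\bg\in\mathcal K$ we have $\tilde g_i/\hbar\in\Z+\frac1{2\hbar}\Z$ and $g_j\in\Z+\hbar\Z$. As $\hbar\notin\mathbb Q$, this gives
\begin{equation}\label{nr}
\tilde g_i/\hbar\notin\tfrac12+\Z,\qquad(2g_j\pm1)/\hbar\notin\Z.
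\end{equation}
In particular, Lemma \ref{loc}(c) applies, and $2\lambda\notin\Z$.

We first obtain the elements of $\cF_{\bg'}$ of type $-\ep$. Put $\beta=\ep\tilde g_0/\hbar$ and $\beta'=\ep\tilde g_0'/\hbar$, so that $\lambda=\beta-\beta'$. Let $F\in\cF_\bg$ have type $-\ep$ and leading coefficient $\psi$. We take $u=yt$, where $t$ runs over a Pochhammer loop around $\pm1$ that stays close to the upper unit half-circle. As $y\to0$,
$$GF\,du=\mathrm{const}\cdot\theta_0(y)^{-\beta'}(1-t^2)^{\lambda-1}t^{-2\beta}\left(\psi\binom1\ep+O(y)\right)dt,$$
with a non-zero constant independent of $\tau$. The symmetries of $G$ show that $IF$ has type $-\ep$. By the beta integral, its leading coefficient is a non-zero constant times
$$\frac{(1-e^{2\pi\ti\lambda})^2\,\Gamma(\lambda)}{\Gamma(\frac12+\beta)\,\Gamma(\frac12-\beta')}\,\psi,$$
and the fraction is non-zero by \eqref{nr}. Since $-\ep g_j'=-1+\ep g_j$, the couplings $-\ep\bg$ and $-\ep\bg'$ give the same equation \eqref{se}. By Lemma \ref{loc}, we obtain all elements of $\cF_{\bg'}$ of type $-\ep$.

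Next, let $\gamma=(p+q\tau)/2\equiv\gamma_i$. Let $G^\ast$ be the kernel of the step $\chi_i\bg\to\chi_i\bg'$, whose sign is $\chi_{ij}\ep$. By \eqref{ts}, \eqref{ss} and $\sum_i\chi_{ij}\tilde g_i=2g_j$,
$$G(x;y+\gamma,u+\gamma)=\mathrm{const}\cdot e^{\pi\ti q(u-y)/\hbar}\,e^{\pi\ti qxJ}\,G^\ast(x;y,u)\,e^{-\pi\ti qxJ}.$$
Thus $T_\gamma$ intertwines the two transforms up to a constant. Call $F'\in\cF_{\bg'}$ \emph{special at} $\gamma$ if $T_\gamma F'$ has type $-\chi_{ij}\ep$. It follows that all special solutions are transforms.

We now view $\cF_{\bg'}$ as a local system in the variable $y\in X$. Let $\mathcal N$ be the subsystem generated by the special solutions at all points of $\frac12\Lambda$. As $y$ moves in $X$, the singular points of the integrand never collide, so cycles can be carried along. Hence $\mathcal N$ consists of transforms, and it suffices to show that $\cF_{\bg'}/\mathcal N=0$.

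By \eqref{hei}, $\mathcal N$ is preserved by $\iota$, $T_1$ and $T_\tau$. Consider the half-turn around $\gamma$, that is, $T_\gamma^{-1}\iota T_\gamma$ combined with continuation along a half-circle. By Lemma \ref{loc}(c), it acts on the quotient as a scalar. The full loop around $\gamma$ acts as $\exp(2\pi\ti\ep\chi_{ij}\tilde g_i'/\hbar)$. So all monodromy of the quotient is scalar, and the boundary of a period parallelogram acts as $\exp(4\pi\ti\ep g_j'/\hbar)$.

Combined with continuation along a path, $T_1$ and $T_\tau$ act on a stalk of the quotient. Up to constants and monodromy, each is a product of two half-turns. They are therefore scalars, and commute. On the other hand, by \eqref{hei} their commutator is $e^{\pm2\pi\ti/\hbar}$ times the monodromy around a period parallelogram. If the quotient were non-zero, one of the numbers $(2g_j'\pm1)/\hbar$ would be an integer, contrary to \eqref{nr}.
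\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}

By Proposition \ref{ker} and Lemma \ref{sym}, the dual transforms in \eqref{sol} map $\cF_0$ into $\cF_{\hbar\bn^\ast}$, and the remaining ones map this into $\cF_\bk$. Let $F'$ be the result, and put $\alpha'=|\bk|/2\hbar$.

If $N\geq1$, the last cycle is independent of $y$, and the symmetry of $G$ in $y$ shows that $F'$ has type $+1$. So \eqref{sol} is twice its leading coefficient. If $N=0$, then $\alpha'\in\Z$, and Lemma \ref{loc}(c) splits $F'$ into two types. The part of type $-1$ contributes an odd function of $y$ to \eqref{sol}, so we get twice the leading coefficient of the other part. In both cases, (a) follows from Lemma \ref{loc}(b).

To prove (b), let $\psi$ solve \eqref{se}, and let $F'\in\cF_\bk$ have type $+1$ and leading coefficient $\psi/2$. We apply Proposition \ref{onto} to each step, with $1/\hbar$ in place of $\hbar$ for the dual ones. This writes $F'$ as an iterated transform of elements of $\cF_0$. If $N=0$, we are done. If $N\geq1$, we must still make the last cycle independent of $y$.

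Let $\bg\to\bk$ be the last step and $\alpha=\tilde g_0/\hbar=\alpha'+\lambda$. Draw small circles of a fixed radius around the points of $\Lambda$, and let $|y|$ be smaller than this radius. By Lemma \ref{loc}(c), the monodromy of the functions $wF$, $F\in\cF_\bg$, along such a circle is diagonalizable, with eigenvalues
\begin{equation}\label{ev}
e^{2\pi\ti(2\lambda-\alpha\pm\alpha)}=e^{4\pi\ti\lambda},\ e^{-4\pi\ti\alpha'}.
\end{equation}
Neither equals $1$, since $2\lambda\notin\Z$ and $2\alpha'=N/\hbar+|\bn|\notin\Z$. Hence we may cut the cycle where it meets the circles, and close up the pieces by chains along the circles. This writes it as a cycle outside the discs plus finitely many cycles inside them. We split the latter according to the eigenvalues \eqref{ev}.

Now let $y$ go once around $0$, rotating the inner cycles with it. Both $F'$ and the outer integral are multiplied by $e^{2\pi\ti\alpha'}$. Each inner integral is multiplied by $e^{2\pi\ti\alpha'}$ times one of the numbers \eqref{ev}. The inner integrals therefore sum to zero, and $F'$ equals the outer integral. This proves (b).

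For (c), we let $\hbar$ vary near $\hbar_0$, with $\bk=\bl+\hbar\bn$. By Lemma \ref{loc}(a), the given solution extends to a holomorphic family. We repeat the proof of (b) for solutions that are holomorphic in $\hbar$ apart from a pole at $\hbar_0$. These form vector spaces over the field of meromorphic germs at $\hbar_0$. Irrationality was used only to divide by the numbers $n\pm2\alpha$ with $n$ odd, by the beta integrals, and by differences of exponentials. All of these are non-zero elements of that field. In each recursion, at most one of the denominators $n\pm2\alpha$ vanishes at $\hbar_0$, so the series in Lemma \ref{loc} acquire at most a simple pole and converge as before. Since the singular points of the kernels do not depend on $\hbar$, neither do the paths. This proves (c).\qed

\section{The number of integrations}

For $\bk=\bl+2\hbar\bn$ with $l_j\geq0$, the number of integrations suggested in \cite[Eqs.\ (3.13)--(3.14)]{fl} is $\gen(\bl)+\sum_j|n_j|$, where
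$$\gen(\bl)=\begin{cases}\max\big(\max_jl_j,\ \frac12|\bl|-\min_jl_j\big),&|\bl|\text{ even},\\[1mm]\max\big(\max_jl_j,\ \frac12(|\bl|+1)\big),&|\bl|\text{ odd}\end{cases}$$
is the number of gaps of the stationary potential. In general \eqref{sol} has more integrations, but it can be shortened.

By a \emph{Gauss integrand} we mean a rational one-form times a product of complex powers of linear functions, with at most four singular points on the Riemann sphere. Its integrals over cycles are linear combinations of Euler's integral for ${}_2F_1$.

\begin{theorem}\label{count}
In Theorem \ref{main}, the integral \eqref{sol} can be replaced as follows.
\begin{itemize}
\item[(a)] If $\bk\in\Z_{\geq0}^4$ has entries $a\geq b\geq c\geq d$ in some order, then $a+c-(-1)^{|\bk|}d$ integrations suffice, with kernels of the form \eqref{G} on isogenous curves. This number equals $\gen(\bk)$ if $c=d$ and $|\bk|$ is even, or if $c=d=0$.
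\item[(b)] Let $\bk=\bl+2\hbar\bn$, with $\bl\in\Z_{\geq0}^4$ and $\bn\in\Z^4$. Assume that $\bn=0$, that $|\bl|$ is odd, or that some $l_j=0$. Then the integral can be chosen so that, after fixing at most $\gen(\bl)+\sum_j|n_j|$ variables, the integrand is a finite sum of products of Gauss integrands, one for each remaining variable.
\end{itemize}
\end{theorem}

The proof uses two ways of combining steps.

\begin{lemma}\label{iso}
If $\bg=(g,g,g,g)$, then in the variables $(2x,y/2,\tau)$ the system $LF=MF=0$ has parameters $\hbar/4$ and $(g,0,0,0)$.

If $g_j=g_{i+j}$ for some $i\neq0$ and all $j$, then after multiplying $F$ by a power of $\theta_i(0)$ we get a system with Planck constant $\hbar/2$. For $i=3$, it has variables $(2x,y,2\tau)$ and parameters $(g_0,g_1,0,0)$. For $i=1,2$, it has variables $(x,y/2,\gamma_i)$ and parameters $(g_0,0,0,g_3)$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{vd} and $\sum_j\wp_j(x)=4\wp(2x)$. For the second, comparing multipliers and residues gives
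\begin{align*}
\sigma_j(x,s)+\sigma_{j+3}(x,s)&=2\sigma_j(2x,s|2\tau),&&j=0,1,\\
\sigma_j(x,s)+\sigma_{j+i}(x,s)&=\sigma_j(x,s/2|\gamma_i),&&j=0,3,\quad i=1,2.
\end{align*}
Moreover, $\wp_0+\wp_i-\wp(\gamma_i)$ is the $\wp$-function of the lattice $\Lambda+\Z\gamma_i$. The extra term is removed by a power of $\theta_i(0)$, since $D\log\theta_i(0)=-\wp(\gamma_i)$.
\end{proof}

\begin{lemma}\label{gauss}
Let $G$ and $G'$ be the kernels of consecutive steps $\bg\to\bg'\to\bg''$ with different indices $j$ and $j'$. Then the entries of $G'(x;y,u)G(x;u,z)\,du$ are Gauss integrands in the variable $\wp(u)$.
\end{lemma}

\begin{proof}
Let $\ep$, $\ep'$ be the signs of the steps. The exponent of $\theta_i(u)$ in $w'(y,u)w(u,z)$ is $(\ep\chi_{ij}-\ep'\chi_{ij'})\tilde g_i'/\hbar$. It vanishes for the two values of $i$ with $\ep\ep'\chi_{ij}\chi_{ij'}=1$. The exponents of all theta factors containing $u$ sum to $1/\hbar-1/\hbar=0$, so $w'w$ is a product of powers of linear functions of $\wp(u)$.

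Each entry is $w'w$ times a form $(f(u)-\ep\ep'f(-u))\,du$. Here $f$ has poles only in $\pm y+\Lambda$ and $\pm z+\Lambda$, and by \eqref{ss} we have $f(u+2\gamma_i)=\chi_{ij}\chi_{ij'}f(u)$. Thus the reflection $u\mapsto2\gamma_i-u$ multiplies the form by $\ep\ep'\chi_{ij}\chi_{ij'}$. It follows that, in the variable $\wp(u)$, the entry is singular only at $\wp(y)$, $\wp(z)$ and the two points $\wp(\gamma_i)$ where this sign is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{iso}, one integration can perform a \emph{quadruple} step on four equal coordinates, or a \emph{double} step on one pair when the coordinates are equal in pairs. Propositions \ref{ker} and \ref{onto} and the argument of \S\ref{pf} apply to these steps in the new variables. By Lemma \ref{sym}, changing an even number of signs in $\bg$ costs no integration. We count steps backwards from $\bk$ to $0$.

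In (a), suppose first that $|\bk|$ is even. We reduce $a$ to $\pm b$ and $c$ to $\pm d$ in $a-b+c-d$ steps. The two signs agree and can be removed. We continue with $b-d$ double steps, an even sign change and $d$ quadruple steps. If $|\bk|$ is odd, we reduce $(a,b,c,d)$ to $(\pm b,b,0,0)$, remove the sign and use $b$ double steps.

For (b), note that steps with different indices can be taken in any order. A sequence with $l_j$ steps of index $j$ can thus be arranged in
\begin{equation}\label{bl}
\max\big(\max_jl_j,\ \lceil|\bl|/2\rceil\big)
\end{equation}
blocks, each being one step or two steps with different indices. By Lemma \ref{gauss}, it suffices to fix one variable for each block. The number \eqref{bl} equals $\gen(\bl)$ if $|\bl|$ is odd or some $l_j=0$. If $\bn=0$ and $|\bl|$ is even, let $d=\min_jl_j$. We use blocks only to reduce all coordinates to $\pm d$, which produces an even number of minus signs, and finish with $d$ quadruple steps. The total is again $\gen(\bl)$.

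It remains to count the dual steps, which lead to $h_i=\sum_j\chi_{ij}(-1)^{l_j}n_j$. Here $|\bh|$ is even and $|h_i|\leq\sum_j|n_j|$. We argue as above, using quadruple steps if $h_0h_1h_2h_3>0$ and only blocks otherwise. In both cases we must fix $\max(\max_i|h_i|,\frac12\sum_is_ih_i)$ variables, for certain signs $s_i$ with product $-1$. For such signs $\frac12\sum_is_i\chi_{ij}=\pm1$, so this number is at most $\sum_j|n_j|$.
\end{proof}

We do not know whether the number predicted in \cite{fl} can always be reached with theta function kernels alone.

\section{Theta function solutions}

We now let $\hbar=m$ be an integer and $\bk\in\Z^4$. Write $\gamma_j=(p_j+q_j\tau)/2$ and
$$\mathcal Q_k=x^{-k}\,\C[[x^2]]+x^{k+1}\,\C[[x^2]].$$
For $a,b\in\C$, let $\Theta_m^\bk(a,b)$ be the space of meromorphic functions, holomorphic on $X$, such that
\begin{gather}
f(x+1)=e^{2\pi\ti a}f(x),\qquad f(x+\tau)=e^{-2\pi\ti b-\pi\ti m(\tau+2x)}f(x),\label{qp}\\
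e^{\pi\ti mq_jx}f(x+\gamma_j)\in\mathcal Q_{k_j},\qquad j=0,1,2,3.\label{qi}
\end{gather}

\begin{theorem}\label{tht}
Let $m\geq1$, $\bk\in\Z^4$ and $(a,b)\notin(\frac12\Z)^2$. Then $\dim\Theta_m^\bk(a,b)=m$ for every $\tau$. The space has a basis $\psi_1,\dots,\psi_m$, holomorphic in $\tau$ on the upper half-plane, consisting of solutions to \eqref{se} with $\hbar=m$. In particular, $\Psi=\det(\psi_r(x_s))$ satisfies
\begin{equation}\label{mp}
4\pi\ti m\,\Psi_\tau=\sum_{s=1}^m\Big(\partial_{x_s}^2-\sum_{j=0}^3k_j(k_j+1)\wp_j(x_s)\Big)\Psi.
\end{equation}
\end{theorem}

\begin{proof}
Since $\mathcal Q_k=\mathcal Q_{-1-k}$, we may assume that $k_j\geq0$. The functions satisfying \eqref{qp}, with poles of order at most $k_j$ at $\gamma_j$ and no others modulo $\Lambda$, form a space of dimension $m+|\bk|$. On this space, \eqref{qi} asks that the coefficients of $x^{1-k_j},x^{3-k_j},\dots,x^{k_j-1}$ vanish. We must show that these $|\bk|$ conditions are independent.

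A linear relation between them has the form
$$\sum_j\operatorname{Res}_{x=0}\,R_j(x)\,e^{\pi\ti mq_jx}f(x+\gamma_j)=0\quad\text{for all }f,$$
where $R_j$ lies in the span of $x^{-k_j},x^{2-k_j},\dots,x^{k_j-2}$. By Serre duality, there is then a function $h$, holomorphic on $X$ and with multipliers inverse to \eqref{qp}, such that
$$h_j(x):=e^{-\pi\ti mq_jx}h(x+\gamma_j)=R_j(x)+O(x^{k_j})\in\mathcal Q_{k_j}.$$
Consider the Wronskian of $h(x)$ and $h(-x)$. Near $\gamma_j$, it is a non-vanishing factor times the Wronskian of $h_j(x)$ and $h_j(-x)$. The latter is a multiple of the Wronskian of the two parity components of $h_j$. These have orders at least $-k_j$ and $k_j+1$, so it is regular. The Wronskian is thus an entire theta function of negative degree $-2m$, and vanishes. If $h\neq0$, then $h(-x)$ is proportional to $h(x)$, which forces $e^{4\pi\ti a}=e^{4\pi\ti b}=1$. Hence $h=0$, and the relation is trivial.

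The spaces $\Theta_m^\bk(a,b)$ therefore form a holomorphic vector bundle of rank $m$ over the upper half-plane. Following the idea of \cite{r2}, we check that its sections are preserved by
$$\mathcal H=mD-\partial_x^2+\sum_jk_j(k_j+1)\wp_j.$$
For $\gamma=(p+q\tau)/2\equiv\gamma_i$, the map $f\mapsto e^{\pi\ti mq(x+q\tau/4)}f(x+\gamma)$ intertwines $\mathcal H$ with the operator having couplings $k_{i+j}$. Taking $\gamma\in\Lambda$ shows that \eqref{qp} is preserved. Taking $\gamma=\gamma_j$ shows the same for \eqref{qi}, since the potential is even and $\partial_x^2-k(k+1)/x^2$ annihilates $x^{-k}$ and $x^{k+1}$. Thus $\mathcal H/(4\pi\ti m)$ is a holomorphic connection on the bundle, and we choose a flat basis.
\end{proof}

To recover \cite[Thm.\ 3.1]{r2}, let $m=2n-|\bk|$. Divide an element of the space $\Theta_n^\bk$ of that paper by the one-variable factor of the function $\Phi$ defined there. We call the quotient $\xi$, put $x=3z$ and rename $3\tau$ as $\tau$. The functional equations defining $\Theta_n^\bk$ say that $\xi(x)=f(x)-(-1)^{k_0}f(-x)$ for a unique $f$ satisfying \eqref{qp}, with
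$$a=\frac13+\frac{k_0+k_3}2,\qquad b=\frac{k_0+k_1}2.$$
The local conditions say that $\xi(x)$ and $\xi(x+1)-\xi(x-1)$ have orders at least $k_j+1$ and $-k_j$, respectively, at $\gamma_j+p_j$. Up to constants and the exponential in \eqref{qi}, these two functions are the parity components of $f$ at that point. So the conditions are equivalent to \eqref{qi}, and $\Theta_n^\bk\simeq\Theta_m^\bk(a,b)$. As the potential is even, the map $f\mapsto\xi$ preserves \eqref{se}. Hence \eqref{mp} gives Rosengren's equation, in the normalization where its constant term vanishes.

\end{document}
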